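\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[2]{\{\,#1\mid #2\,\}}

\begin{document}

\title[Sphere packings in dimensions $37$ to $41$]
{Holes of lattices and sphere packings in dimensions $37$ to $41$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the deep holes of the lattice $E_8$ and a sublattice of the Barnes--Wall lattice of rank $32$,
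we construct sphere packings in dimensions $37$, $38$, $39$, $40$ and $41$
that are denser than all previously published ones.
They also improve the lower bounds for the kissing numbers in dimensions $40$ and $41$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\delta_n$ denote the largest center density of a packing of congruent balls in $\R^n$.
Its value is known only for $n\le 3$, $n=8$ and $n=24$ (\cite{Hales}, \cite{Viazovska}, \cite{CKMRV}).
The best bounds in other small dimensions are collected by Cohn~\cite{CohnTable}.
Just below dimension $48$, the lower bounds have long come from the extremal even unimodular lattice $P_{48p}$.
Conway and Sloane~\cite{Laminated} exhibited its cross-sections in 1982,
and the antipode construction (\cite{Antipode}, \cite{CHLWW}) improved on them in dimensions $44$ to $47$.
Recently Dorofeev, Sun and Wang~\cite{DSW} found better sections and set the present records in dimensions $38$ to $43$.
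They also proved that, in dimensions $40$, $41$ and $42$,
no cross-section of a unimodular lattice packing of $\R^{48}$, with the balls kept at their original radius, is denser than theirs.
We show that the packings in dimensions $38$ to $41$ are nevertheless not optimal,
and we improve the record in dimension $37$ as well.

The following terminology is used throughout.
A \emph{lattice} is a discrete subgroup of full rank in a Euclidean space.
We write $x\cdot y$ for the inner product, and call $|x|^2=x\cdot x$ the \emph{square norm} of $x$.
A \emph{periodic set} $X\subset\R^n$ is a finite union of cosets of a lattice,
and $\rho(X)$ denotes the number of its points per unit volume.
We put
$$
\min X:=\min\set{|x-x'|^2}{x,x'\in X,\ x\ne x'}.
$$
If $\min X\ge 6$, then the balls of radius $\sqrt6/2$ around the points of $X$ form a packing, whose \emph{center density} is
\begin{equation}\label{eq:density}
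\delta(X):=(3/2)^{n/2}\,\rho(X).
\end{equation}
For a finite field $\F_q$ of characteristic $2$, we denote by $\Tr_q\colon\F_q\to\F_2$ the trace.
Subspaces, linear maps and quadratic forms on such a field are understood to be over $\F_2$.

We prove the following.

\begin{theorem}\label{thm:main}
For each $n=37,\dots,41$, there exists a periodic set $X_n\subset\R^n$ with $\min X_n\ge 6$
whose center density is given in Table~\ref{table:main}.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
$$
\begin{array}{c|l|l|c}
n & \text{previous record} & \delta(X_n) & \text{ratio}\\
\hline
37 & 2^{5/2}=5.656\ldots & 2^{-26}\,3^{37/2}=9.999\ldots & 1.76\ldots\\
38 & 2^{-19}\,3^{31/2}\,5^{-1}=9.48\ldots & 2^{-22}\,3^{33/2}=17.776\ldots & 1.87\ldots\\
39 & 2^{-20}\,3^{16}\,5^{-1/2}=18.35\ldots & 2^{-26}\,3^{39/2}=29.997\ldots & 1.63\ldots\\
40 & 2^{-20}\,3^{16}=41.05\ldots & 2^{-26}\,3^{20}=51.957\ldots & 1.26\ldots\\
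41 & 2^{-21}\,3^{17}=61.57\ldots & 2^{-53/2}\,3^{41/2}=63.634\ldots & 1.03\ldots
\end{array}
$$
\caption{Center densities. The previous records are from \cite{CohnTable} and \cite{DSW}.}\label{table:main}
\end{table}

Let $\tau_n$ denote the kissing number of $\R^n$, that is,
the largest number of non-overlapping unit balls that can touch a given unit ball.
Counting the contacts in our packings, we obtain a second result.

\begin{theorem}\label{thm:kissing}
We have
$$
\tau_{38}\ge 673792,\quad \tau_{39}\ge 882616,\quad \tau_{40}\ge 1382400,\quad \tau_{41}\ge 1468416.
$$
\end{theorem}

In dimensions $40$ and $41$, the best earlier bounds known to us are $\tau_{40}\ge 1092000$ and $\tau_{41}\ge 1324472$, both from~\cite{DSW}.
For earlier work in dimensions $38$ and $39$, see Edel, Rains and Sloane~\cite{ERS}, and Lin~\cite{Lin} with the references given there.

The set $X_{40}$ is a union of $16$ translates of a sublattice of index $2^{10}$ in $E_8^{5}$.
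Any two of the translates differ by a deep hole in each of the five summands.
Hence their square distances are at least $5$, and a parity condition raises this bound to $6$.
The other four sets are stacks of layers.
The layers are copies of $X_{40}$ or of a lattice of rank $32$,
placed so that neighboring layers are at square distance at least $5$ before they are moved apart.

The general methods are classical.
Lattices defined by binary codes, and the stacking of layers, go back to Leech and Sloane~\cite{LeechSloane};
see also \cite{BarnesSloane} and \cite{Laminated}.
Copies of $E_8$ were glued along totally singular subspaces of $E_8/2E_8$
by Lepowsky and Meurman~\cite{LM} and by Quebbemann~\cite{Quebbemann}; see also~\cite{BCS}.
A parity condition that pushes translates apart occurs in Leech's construction of his lattice, and in Vardy's density doubling~\cite{Vardy}.
Conway and Sloane~\cite{AllBest} describe stacks of layers by colorings of a base,
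and colorings of root lattices are studied in~\cite{DMMV}.
Our contribution consists of the two families of layers in Propositions~\ref{prop:40} and~\ref{prop:32}, and of their assembly.
No step of the proofs relies on a computer.

The paper is arranged as follows.
Section~\ref{sec:holes} describes the deep holes of $E_8$ in terms of the field $\F_{16}$.
In Section~\ref{sec:layers}, we construct the layers.
Theorems~\ref{thm:main} and~\ref{thm:kissing} are proved in Sections~\ref{sec:proof} and~\ref{sec:kissing}, respectively.
Section~\ref{sec:remarks} contains some remarks on the limits of the method.

\section{Holes of the lattice $E_8$}\label{sec:holes}

Let $E$ be the lattice $E_8$, which is even and unimodular.
A \emph{root} is a vector of square norm $2$.
We use the following standard facts; see \cite[Chapters 4 and 6]{SPLAG}.
The function $q(x):=|x|^2/2 \bmod 2$ is a nondegenerate quadratic form of Witt index $4$ on $E/2E$,
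with the bilinear form $x\cdot y \bmod 2$.
Each of the $120$ classes with $q=1$ contains exactly two roots.
Each of the $135$ nonzero classes with $q=0$ contains exactly $16$ vectors of square norm $4$,
which form eight mutually orthogonal pairs $\pm x$.
The halves of these vectors are deep holes of $E$.

We fix an element $c\in\F_{16}$ with $c+c^4=1$.
The quadratic form $\Tr_{16}(zv+cz^3)$ on $\F_{16}\times\F_{16}$ is nondegenerate,
and vanishes on the $4$-dimensional subspace $z=0$.
Therefore it is isomorphic to $q$.
We choose an isomorphism, and obtain homomorphisms $z,v\colon E\to\F_{16}$ with common kernel $2E$ such that
\begin{equation}\label{eq:q}
q(x)=\Tr_{16}\bigl(z(x)\,v(x)+c\,z(x)^3\bigr).
\end{equation}
Note that $z(x)\ne 0$ for every root $x$.
For $b\in\F_{16}$, we put
$$
E(b):=\set{x\in\tfrac12E}{z(2x)=0,\ v(2x)=b},\qquad
b^\perp:=\set{a\in\F_{16}}{\Tr_{16}(ab)=0}.
$$
Then $E(b)$ is a coset of $E$, and we have $E(0)=E$ and $E(b)+E(b')=E(b+b')$.

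\begin{lemma}\label{lem:holes}
Let $x_0$ be a vector of $E(b)$.
\begin{itemize}
\item[{\rm (1)}] We have $|x_0|^2\in\Z$, and $2x_0\cdot y\equiv\Tr_{16}(b\,z(y)) \bmod 2$ for all $y\in E$.
\item[{\rm (2)}] If $b\ne0$, then $E(b)$ contains exactly $16$ vectors $x$ of square norm $1$.
If $x_0$ is one of them, then $x\mapsto z(x-x_0)$ induces a bijection from the set of the eight pairs $\pm x$ to $b^\perp$.
\item[{\rm (3)}] If $b\ne0$, then $E(b)$ contains exactly $128$ vectors $x$ of square norm $2$.
If $x_0$ is one of them, then $x\mapsto(z(x-x_0),v(x-x_0))$ is a bijection from the set of these vectors to $b^\perp\times\F_{16}$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:q}, we have $q(2x_0)=0$, so that $|2x_0|^2\in4\Z$.
The congruence in (1) is obtained by polarizing~\eqref{eq:q}.
It shows that a vector $x\in E(b)$ satisfies $|x|^2\equiv|x_0|^2\bmod 2$ if and only if $z(x-x_0)\in b^\perp$.

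Suppose that $b\ne0$.
The vectors of square norm $1$ in $E(b)$ are $\pm e_1,\dots,\pm e_8$ for an orthonormal basis $e_1,\dots,e_8$.
We have $z(2e_i)=0$, whereas $z(e_i-e_j)\ne0$ for $i\ne j$, because $e_i-e_j$ is a root.
This proves (2).

The lattice $E$ contains the lattice $D_8$ generated by the $e_i\pm e_j$.
After changing the sign of $e_1$ if necessary, we have $E=D_8\cup(D_8+(\tfrac12,\dots,\tfrac12))$.
Hence the vectors of square norm $2$ in $E(b)=e_1+E$ are the $128$ vectors $(\pm\tfrac12,\dots,\pm\tfrac12)$ with an odd number of minus signs.
The difference of two distinct ones has square norm less than $8$, or is equal to $2x$ with $x\notin E$.
In neither case does it lie in $2E$.
Thus the map in (3) is injective, and hence bijective.
\end{proof}

\section{Construction of the layers}\label{sec:layers}

\subsection{Four layers of dimension $40$}

We write a vector of $\R^{40}=(E\otimes\R)^5$ as $x=(x_0,\dots,x_4)$.
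Let $\zeta\in\F_{16}$ be a primitive fifth root of unity.
For $x\in E^5$, we put
$$
s_1(x):=\sum_{j}\zeta^{-j}z(x_j),\quad
s_2(x):=\sum_{j}\bigl(z(x_j)+z(x_j)^4\bigr),\quad
s_3(x):=\sum_{j}\zeta^{j}v(x_j).
$$
The homomorphism $s=(s_1,s_2,s_3)\colon E^5\to\F_{16}\times\F_4\times\F_{16}$ is surjective,
because the three sums $\sum\zeta^{-j}z(x_j)$, $\sum z(x_j)$ and $\sum\zeta^jv(x_j)$ can be prescribed independently.
Hence
$$
\Lambda:=\operatorname{Ker}s
$$
is a lattice with $\rho(\Lambda)=2^{-10}$.
Note that $s_2(x)=0$ holds if and only if $\sum z(x_j)\in\F_4$.

\begin{lemma}\label{lem:twoblocks}
Suppose that $x\in\Lambda\setminus 2E^5$, and that $x_k=0$ for all $k$ other than two distinct indices $i$ and $j$.
Then we have
\begin{equation}\label{eq:twoblocks}
z(x_i)=\zeta^ia,\quad z(x_j)=\zeta^ja,\quad v(x_i)=\zeta^{-i}w,\quad v(x_j)=\zeta^{-j}w
\end{equation}
for some $a,w\in\F_{16}$ with $(\zeta^i+\zeta^j)a\in\F_4$.
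If $a=0$, then $q(x_i)=q(x_j)=0$.
If $a\ne0$, then $q(x_i)+q(x_j)=1$.
\end{lemma}

\begin{proof}
The first assertion restates $s(x)=0$, and the case $a=0$ is clear from~\eqref{eq:q}.
Suppose that $a\ne0$.
Then $(\zeta^i+\zeta^j)^3a^3=1$.
We put $t:=\zeta^{i-j}$ and $\omega:=t+t^{-1}$.
Since $t$ is a primitive fifth root of unity, we have $\omega^2+\omega+1=0$.
Therefore
$$
(\zeta^{3i}+\zeta^{3j})\,a^3=\frac{1+t^3}{(1+t)^3}=\frac{1+t+t^2}{1+t^2}=1+\omega^{-1}=\omega.
$$
The two terms $\Tr_{16}(aw)$ in $q(x_i)+q(x_j)$ cancel, and we obtain
$$
q(x_i)+q(x_j)=\Tr_{16}(c\,\omega)=\Tr_4\bigl((c+c^4)\,\omega\bigr)=\Tr_4(\omega)=1. \qedhere
$$
\end{proof}

\begin{corollary}\label{cor:Lambda}
We have $\min\Lambda\ge6$.
\end{corollary}

\begin{proof}
A nonzero vector of $E^5$ of square norm less than $6$ has only one nonzero component, or has exactly two, both of which are roots.
A vector of $\Lambda$ with only one nonzero component lies in $2E^5$, and has square norm at least $8$.
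The second case is excluded by Lemma~\ref{lem:twoblocks}, since $q=1$ on every root.
\end{proof}

Next we introduce the glue.
We put $G:=\F_{16}\times\F_4$.
For $g=(\lambda,\mu)\in G$, we put
$$
b_j(g):=\zeta^{-j}\lambda+\mu,\qquad \Gamma_g:=E(b_0(g))\times\dots\times E(b_4(g)).
$$
Then $\Gamma_g$ is a coset of $E^5$, and $\Gamma_g\pm\Gamma_{g'}=\Gamma_{g+g'}$.
If $g\ne0$, then at most one of the five elements $b_j(g)$ is zero, and none is zero when $\mu=0$.
By Lemma~\ref{lem:holes}(1), every $x\in\Gamma_g$ has an integer square norm, and
\begin{equation}\label{eq:gluenorm}
|x|^2\ge5\ \text{ if }\ \mu=0,\ \lambda\ne0;\qquad\qquad |x|^2\ge4\ \text{ if }\ \mu\ne0.
\end{equation}
In particular, $2x\cdot x'$ is an integer for any $x\in\Gamma_g$ and $x'\in\Gamma_{g'}$.
The same lemma gives
\begin{equation}\label{eq:pairing}
2x\cdot y\;\equiv\;\sum_j\Tr_{16}\bigl(b_j(g)\,z(y_j)\bigr)\;=\;\Tr_{16}(\lambda\, s_1(y))+\Tr_4(\mu\, s_2(y))\mod 2
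\end{equation}
for $x\in\Gamma_g$ and $y\in E^5$.
The right-hand side is a perfect pairing between $g$ and $(s_1(y),s_2(y))$.
It vanishes for $y\in\Lambda$, and hence the parity of $|x|^2$ is constant on each coset of $\Lambda$ in $\Gamma_g$.

\begin{proposition}\label{prop:40}
There exist four sets $P_\mu\subset\R^{40}$, indexed by $\mu\in\F_4$, with the following properties.
\begin{itemize}
\item[{\rm (1)}] Each $P_\mu$ is a union of $16$ cosets of $\Lambda$, one in each $\Gamma_{(\lambda,\mu)}$, and $P_0$ contains $\Lambda$.
In particular, $\rho(P_\mu)=2^{-6}$.
\item[{\rm (2)}] We have $\min P_\mu\ge6$, and all square distances in $P_\mu$ are even.
\item[{\rm (3)}] If $x\in P_\mu$ and $x'\in P_{\mu'}$ with $\mu\ne\mu'$, then $|x-x'|^2$ is odd and at least $5$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $\nu(\lambda,\mu):=\mu^3\in\F_2$ is a quadratic form on $G$.
Let $g_1,\dots,g_6$ be a basis of $G$.
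We choose $t_i\in\Gamma_{g_i}$ for $i=1,\dots,6$ in turn, in such a way that
$$
|t_i|^2\equiv\nu(g_i),\qquad 2t_i\cdot t_k\equiv\nu(g_i+g_k)+\nu(g_i)+\nu(g_k)\quad(k<i)
$$
hold modulo $2$.
This is possible.
Indeed, if we add $y\in E^5$ to $t_i$, then the left-hand sides change by the values of the pairing~\eqref{eq:pairing} at $g_i$ and at the $g_k$,
and these values can be prescribed arbitrarily.

For $g=\sum\varepsilon_ig_i$ with $\varepsilon_i\in\{0,1\}$, we put $t_g:=\sum\varepsilon_it_i\in\Gamma_g$.
Expanding the square, we obtain $|t_g-t_{g'}|^2\equiv\nu(g+g')\bmod 2$.
We put
$$
P_\mu:=\bigcup_{\lambda\in\F_{16}}\bigl(t_{(\lambda,\mu)}+\Lambda\bigr).
$$
Then (1) holds.
A square distance between $P_\mu$ and $P_{\mu'}$ is even if $\mu=\mu'$, and is odd otherwise.
Now (2) and (3) follow from~\eqref{eq:gluenorm} and Corollary~\ref{cor:Lambda}.
\end{proof}

\subsection{Eight layers of dimension $32$}

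We put $F:=\F_{32}=\F_2(\alpha)$, where $\alpha^5=\alpha^2+1$, and write $\Tr$ for $\Tr_{32}$.
Since $1+\alpha=\alpha^{18}$ and $1+\alpha^{21}=\alpha^{25}$,
we have a subspace $W$ of $F$ and a linear map $\psi\colon W\to F$ given by
$$
W:=\{0,\,1,\,\alpha,\,\alpha^{18}\},\qquad \psi(1):=1,\quad\psi(\alpha):=\alpha^{21},\quad\psi(\alpha^{18}):=\alpha^{25}.
$$
They are chosen so that
\begin{equation}\label{eq:psi}
\set{h^3\psi(h)}{h\in W\setminus\{0\}}=\{1,\,\alpha^{24},\,\alpha^{17}\}.
\end{equation}
For a subset $S$ of $F$, we put $\sigma_k(S):=\sum_{\xi\in S}\xi^k$.
The map $\xi\mapsto\xi^3$ is quadratic.
Hence $\sigma_1$ and $\sigma_3$ vanish on every affine subspace of dimension at least $3$.
On an affine plane parallel to $\{0,\xi,\eta,\xi+\eta\}$, we have $\sigma_1=0$ and $\sigma_3=\xi\eta(\xi+\eta)\ne0$.

\begin{lemma}\label{lem:hyperplane}
Let $A:=\set{\xi\in F}{\Tr(h\xi)=e}$, where $h\in F\setminus\{0\}$ and $e\in\F_2$.
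\begin{itemize}
\item[{\rm (1)}] If $h\in W$, then no subset $S$ of $A$ satisfies $|S|\equiv0\bmod4$, $\sigma_1(S)=0$ and $\sigma_3(S)=\psi(h)$.
\item[{\rm (2)}] Suppose that $m\in\F_2$ and $d,u\in F$ satisfy $\Tr(hd)=em$.
Then exactly $64$ subsets $S$ of $A$ satisfy $|S|\equiv m\bmod2$, $\sigma_1(S)=d$ and $\sigma_3(S)=u$.
\end{itemize}
\end{lemma}

\begin{table}[ht]
$$
\begin{array}{c|ccc|c}
(i,j,k)&\alpha^i&\alpha^j&\alpha^k&i+j+k\bmod31\\
\hline
(1,2,19)&00010&00100&00110&22\\
(1,4,30)&00010&10000&10010&4\\
(1,7,28)&00010&10100&10110&5\\
(1,14,15)&00010&11101&11111&30\\
(1,27,29)&00010&01011&01001&26\\
(7,14,29)&10100&11101&01001&19\\
(7,15,27)&10100&11111&01011&18
\end{array}
$$
\caption{Planes in $H$. The digits are the coefficients of $\alpha^4,\dots,\alpha,1$.}\label{table:planes}
\end{table}

\begin{proof}
We say that $S$ is \emph{balanced} if $|S|$ is even and $\sigma_1(S)=0$.
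A translation preserves balanced sets together with their values of $\sigma_3$.
A translation followed by the multiplication by $h$ maps $A$ to $H:=\operatorname{Ker}\Tr$,
and multiplies these values by $h^3$.

We first list the $2$-dimensional subspaces $\{0,\alpha^i,\alpha^j,\alpha^k\}$ of $H$.
The nonzero elements of $H$ are the powers of $\alpha$ whose exponents lie in one of the classes
$$
\{1,2,4,8,16\},\qquad\{7,14,28,25,19\},\qquad\{15,30,29,27,23\}.
$$
Table~\ref{table:planes} gives seven such subspaces.
They lie in distinct orbits of the Galois group of $F$, because their exponents are distributed differently among the three classes.
Each orbit has length $5$, since the Galois group fixes no nonzero element of $H$.
Thus the orbits exhaust the $35$ subspaces of dimension $2$.
On $\{0,\alpha^i,\alpha^j,\alpha^k\}$, the value of $\sigma_3$ is $\alpha^{i+j+k}$.

Let $S\subset H$ be balanced, with $|S|\equiv0\bmod4$.
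The characteristic function of $S$ is orthogonal to all affine functions on $H\cong\F_2^4$, and hence is a polynomial of degree at most $2$.
Its alternating form is not of rank $4$, since otherwise $|S|$ would be $6$ or $10$ (see \cite[Chapters 13 and 15]{MS}).
Therefore it is an affine function, or the sum of an affine function and the characteristic function of a $2$-dimensional subspace.
The support of an affine function on $H$ has $\sigma_3=0$.
Consequently $\sigma_3(S)$ is zero, or is conjugate to one of the seven elements $\alpha^{i+j+k}$.
No entry of the last column of Table~\ref{table:planes} is $0$ or belongs to the class $\{3,6,12,24,17\}$.
In view of~\eqref{eq:psi}, this proves (1).

The values of $\sigma_3$ on the balanced subsets of $H$ form a subspace of $F$.
By the table, this subspace contains the basis $\alpha,\alpha^2,\alpha^4,\alpha^8$ of $H$ and the element $\alpha^5\notin H$, and so is equal to $F$.
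On the other hand, the pairs $(|S|\bmod2,\sigma_1(S))$ with $S\subset A$ are exactly the $32$ pairs $(m,d)$ with $\Tr(hd)=em$.
Hence the linear map $S\mapsto(|S|\bmod 2,\sigma_1(S),\sigma_3(S))$ on the $2^{16}$ subsets of $A$
has as its image the $2^{10}$ triples in (2).
\end{proof}

We index the coordinates of $\R^{32}$ by $F$, and denote by $\one_S$ the characteristic vector of $S\subset F$.
Let $\Omega$ be the set of vectors
$$
x=\tfrac12\one_A+y,
$$
where $y\in\Z^F$ and $A=\set{\xi\in F}{\Tr(h\xi)=e}$ for some $h\in F$ and $e\in\F_2$.
(When $h=0$, the set $A$ is empty or is equal to $F$.)
Then $\Omega$ is a lattice with $\rho(\Omega)=2^6$.
The data $h$, $e$ and $y$ are determined by $x$, and we put
$$
h(x):=h,\qquad d(x):=\sum_\xi y_\xi\,\xi,\qquad u(x):=\sum_\xi y_\xi\,\xi^3,\qquad p(x):=\sum_\xi x_\xi\in\Z.
$$
These four maps are homomorphisms.
Indeed, the addition of two vectors produces the carry $\one_{A\cap A'}$,
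and $A\cap A'$ is empty or is an affine subspace of dimension at least $3$.
Moreover,
\begin{equation}\label{eq:onto}
(h,\,d,\,u,\,p\bmod4)\colon\ \Omega\to F^3\times\Z/4\Z
\end{equation}
is surjective.
For $h$ is surjective, the restriction of $(d,u)$ to $\Z^F$ is surjective by Lemma~\ref{lem:hyperplane}(2),
and the vector $\one_{\{0\}}$ changes only $p$.
From $|x|^2=|A|/4+\sum_{\xi\in A}y_\xi+|y|^2$, we see that $|x|^2$ is an integer.
If $p(x)$ is even, then so is $\sum y_\xi$, and the same formula gives
\begin{equation}\label{eq:parity}
|x|^2\equiv\Tr\bigl(h(x)\,d(x)\bigr)\mod2.
\end{equation}
We put
\begin{align*}
N&:=\set{x\in\Omega}{h(x)\in W,\ d(x)=0,\ p(x)\equiv0\bmod2},\\
M&:=\set{x\in N}{u(x)=\psi(h(x)),\ p(x)\equiv0\bmod4}.
\end{align*}
(Without the condition $h(x)\in W$, the first line defines the Barnes--Wall lattice.)

\begin{proposition}\label{prop:32}
The lattices $M\subset N$ have the following properties.
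\begin{itemize}
\item[{\rm (1)}] We have $\rho(M)=2^{-9}$ and $[N:M]=64$.
\item[{\rm (2)}] We have $\min N\ge4$ and $\min M\ge6$.
\item[{\rm (3)}] There exist eight vectors $c_\theta\in\Omega$, indexed by $\theta\in\F_8$ and with $c_0=0$,
such that every vector of $c_\theta-c_{\theta'}+N$ has square norm at least $5$ whenever $\theta\ne\theta'$.
\end{itemize}
\end{proposition}

\begin{proof}
By the surjectivity of~\eqref{eq:onto}, we have $[\Omega:N]=2^9$ and $[N:M]=2^6$.
This proves (1).

The lattice $N$ is even by~\eqref{eq:parity}.
A vector of $\Omega$ with $A\ne\emptyset$ has square norm at least $|A|/4\ge4$,
and an integer vector of square norm $2$ has $d\ne0$.
Hence $\min N\ge4$.

Suppose that $x\in M$ has square norm $4$.
If $x$ has a single nonzero coordinate $\pm2$, then $p(x)\equiv2\bmod4$, which is impossible.
If $x$ has four coordinates $\pm1$, then $d(x)=0$ means that its support is an affine plane.
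Then $u(x)\ne0=\psi(0)$, which is impossible as well.
The remaining case is $x=\tfrac12\one_A-\one_S$, where $h(x)\ne0$ and $S\subset A$.
Then $p(x)=8-|S|$, $d(x)=\sigma_1(S)$ and $u(x)=\sigma_3(S)$, and this contradicts Lemma~\ref{lem:hyperplane}(1).
Thus (2) is proved.

The trace form induces a perfect pairing between the $3$-dimensional spaces $F/W$ and $W^\perp:=\set{\eta\in F}{\Tr(W\eta)=0}$.
Hence there exist linear isomorphisms $\varphi\colon\F_8\to F/W$ and $\varphi'\colon\F_8\to W^\perp$
such that $\Tr(\varphi(\theta)\varphi'(\theta'))=\Tr_8(\theta\theta')$.
We choose $c_\theta\in\Omega$, with $c_0=0$, such that
$$
h(c_\theta)\in\varphi(\theta),\qquad d(c_\theta)=\varphi'(\theta^6),\qquad p(c_\theta)\equiv0\bmod2.
$$
Let $x$ be a vector of $c_\theta-c_{\theta'}+N$ with $\theta\ne\theta'$.
Since $h(x)\ne0$, we have $|x|^2\ge4$.
By~\eqref{eq:parity}, it is enough to show that
$$
\Tr_8\bigl((\theta+\theta')(\theta^6+\theta'^{\,6})\bigr)=1.
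$$
If $\theta\theta'=0$, then the left-hand side is $\Tr_8(1)=1$.
Otherwise it is $\Tr_8(r)+\Tr_8(r^{-1})$, where $r:=\theta/\theta'\notin\F_2$.
One of $r$ and $r^{-1}$ is a root of $T^3+T+1$, and the other is a root of $T^3+T^2+1$.
Their traces are therefore $0$ and $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Dimensions $40$ and $41$}

We put $X_{40}:=P_0$.
By Proposition~\ref{prop:40} and~\eqref{eq:density}, we have $\min X_{40}\ge6$ and $\delta(X_{40})=2^{-6}(3/2)^{20}$.

Let $k\mapsto\mu(k)$ be an injection $\Z/3\Z\to\F_4$ with $\mu(0)=0$.
We put
$$
X_{41}:=\bigcup_{k\in\Z}P_{\mu(k)}\times\{k\}.
$$
Consider two distinct points at heights $k$ and $k'$.
Their square distance is at least $6$ if $k=k'$, at least $5+1$ if $k\not\equiv k'\bmod3$, and at least $9$ in the remaining case.
Since $\rho(X_{41})=2^{-6}$, we have $\delta(X_{41})=2^{-6}(3/2)^{41/2}$.

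\subsection{Dimensions $37$, $38$ and $39$}\label{subsec:stack}

\begin{definition}
A chain of lattices $R\supset R'\supset R''$ in $\R^k$ is said to be \emph{admissible} if
$$
\min R\ge2,\qquad\min R'\ge4,\qquad\min R''\ge12,\qquad[R':R'']\le64.
$$
\end{definition}

\begin{lemma}\label{lem:stack}
Let $R\supset R'\supset R''$ be an admissible chain in $\R^k$, and let $Y$ be a union of at most eight cosets of $R'$ in $R$.
Then there exists a periodic set $X\subset\R^{32+k}$ with $\min X\ge6$ and $\rho(X)=2^{k/2-9}\rho(Y)$.
\end{lemma}

\begin{proof}
We write $Y$ as a disjoint union of cosets $r_\theta+R'$, where $\theta$ ranges through a subset of $\F_8$.
Since $[N:M]=64$, there exists an injective map of sets $\iota\colon R'/R''\to N/M$.
Regarding $\iota(r)$ as a subset of $N$, we put
\begin{equation}\label{eq:stack}
X:=\bigcup_{\theta}\ \bigcup_{r\in R'}\ \bigl(c_\theta+\iota(r)\bigr)\times\bigl\{(r_\theta+r)/\sqrt2\,\bigr\}.
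\end{equation}
This is a finite union of cosets of $M\times R''/\sqrt2$, and $\rho(X)=\rho(M)\,2^{k/2}\rho(Y)$.
Consider two distinct points of $X$, with the indices $(\theta,r)$ and $(\theta',r')$.
By Proposition~\ref{prop:32}, the contributions of $\R^{32}$ and $\R^k$ to their square distance are at least
$$
\begin{array}{ll}
5+1&\text{if }\theta\ne\theta',\\
4+2&\text{if }\theta=\theta'\text{ and }r-r'\notin R'',\\
0+6&\text{if }\theta=\theta'\text{ and }r-r'\in R''\setminus\{0\},\\
6+0&\text{if }\theta=\theta'\text{ and }r=r'.
\end{array}
$$
Hence $\min X\ge6$.
\end{proof}

\begin{example}\label{ex:D7}
Let $C\subset\F_2^7$ be the Hamming code, of dimension $4$ and minimal weight $3$.
Its even subcode $C_0$ has dimension $3$ and minimal weight $4$.
Let $R$ be the lattice $D_7$ of integer vectors with even sum, and put
$$
R':=\set{x\in\Z^7}{x\bmod2\in C_0},\qquad R'':=\set{2x}{x\in\Z^7,\ x\bmod2\in C}.
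$$
We have $\min R'=4$, $\min R''=12$, and $[R:R']=[R':2\Z^7]=[2\Z^7:R'']=8$.
Hence the chain is admissible.
Intersecting it with a coordinate subspace $\R^5$, we obtain an admissible chain with $R=D_5$ and $[R:R']\le8$.
\end{example}

\begin{example}\label{ex:E6}
Let $R$ be the root lattice $E_6$.
It has index $3$ in its dual lattice $R^\vee$, which has minimum $4/3$ and $54$ minimal vectors.
As a lattice over the Eisenstein integers (\cite[Chapter 4]{SPLAG}), it has an isometry $\omega$ with $\omega^2+\omega+1=0$.
The map $1-\omega$ multiplies square norms by $3$, and its determinant is $27$.
Being of order $3$, the isometry $\omega$ acts trivially on $R^\vee/R$.
Hence
$$
R':=(1-\omega)R^\vee,\qquad R'':=(1-\omega)^2R^\vee
$$
are sublattices of $R$ with minima $4$ and $12$, and we have $[R:R']=9$ and $[R':R'']=27$.
Thus the chain is admissible.
\end{example}

We now apply Lemma~\ref{lem:stack}.
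For $k=5$ and $k=7$, we take the chains of Example~\ref{ex:D7} and $Y:=R$, so that $\rho(Y)=1/2$.
For $k=6$, we take the chain of Example~\ref{ex:E6}, and let $Y$ be the complement in $R$ of one coset of $R'$,
so that $\rho(Y)=8/(9\sqrt3)$.
The resulting sets satisfy
$$
\rho(X_{37})=2^{-15/2},\qquad\rho(X_{38})=2^{-3}\,3^{-5/2},\qquad\rho(X_{39})=2^{-13/2}.
$$
By~\eqref{eq:density}, their center densities are those in Table~\ref{table:main}.
This finishes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:kissing}}\label{sec:kissing}

If $0\in X\subset\R^n$ and $\min X\ge6$, then $\tau_n$ is at least the number of points of $X$ with square norm $6$.
We count these points.

\subsection{Dimensions $40$ and $41$}

The \emph{type} of a vector $x\in\R^{40}$ is the sequence $(|x_0|^2,\dots,|x_4|^2)$.
By~\eqref{eq:pairing}, each $\Gamma_g$ with $g\ne0$ consists of $512$ cosets of $\Lambda$ with even square norms and $512$ with odd square norms.

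\begin{lemma}\label{lem:equidistribution}
Let $g=(\lambda,\mu)$ be a nonzero element of $G$.
Let $(n_0,\dots,n_4)$ be a sequence such that $n_j=0$ if $b_j(g)=0$, and $n_j\in\{1,2\}$ otherwise.
Suppose that $\mu\ne0$, or that some $n_j$ is equal to $2$.
Then the vectors of this type in $\Gamma_g$ are evenly distributed among the $512$ cosets of $\Lambda$ with the parity of $\sum n_j$.
\end{lemma}

\begin{proof}
We fix one such vector $t$, and let $x$ range through all of them.
The coset of $x$ is determined by $s(x-t)$.
By Lemma~\ref{lem:holes}, the sequence $(z(x_j-t_j))_j$ is evenly distributed on $V:=V_0\times\dots\times V_4$,
where $V_j=b_j(g)^\perp$ if $b_j(g)\ne0$, and $V_j=0$ otherwise.
Under the pairing~\eqref{eq:pairing}, an element $g'\in G$ annihilates $V$
if and only if $b_j(g')\in\{0,b_j(g)\}$ for every $j$ with $b_j(g)\ne0$.
There are at least four such indices.
Hence $b_j$ vanishes at $g'$ for two indices, or vanishes at $g+g'$ for two indices, and so $g'\in\{0,g\}$.
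It follows that $(s_1(x-t),s_2(x-t))$ is evenly distributed on the $32$ elements annihilated by $g$.

It remains to see that $s_3(x-t)$ is evenly distributed on $\F_{16}$ when all $z(x_j-t_j)$ are fixed.
If some $n_j$ is $2$, then this follows from Lemma~\ref{lem:holes}(3).
Otherwise the remaining freedom consists of the sign changes $x_j\mapsto-x_j$, which add $\zeta^jb_j(g)=\lambda+\zeta^j\mu$ to $s_3$.
These elements span $\F_{16}$, because $\mu\ne0$ and their span contains $\zeta^j(1+\zeta)\mu$ for all $j$.
\end{proof}

We first count the vectors of square norm $6$ in $\Lambda$.
Up to order, their types are $(4,2,0,0,0)$ and $(2,2,2,0,0)$.

For the first type, we choose the position $i$ of the root and the position $j$ of the vector of square norm $4$ in $20$ ways.
In~\eqref{eq:twoblocks}, there are three choices of $a\ne0$, and then eight choices of $w$ with $q(x_i)=1$.
By Lemma~\ref{lem:twoblocks}, the class of $x_j$ is nonzero and has $q=0$.
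Hence there are $20\cdot3\cdot8\cdot2\cdot16=15360$ vectors.

For the second type, we choose the three positions in $10$ ways, and write $z(x_j)=\zeta^ja_j$ and $v(x_j)=\zeta^{-j}w_j$.
The conditions $\sum a_j=0$ and $\sum\zeta^ja_j\in\F_4$ have $64$ solutions.
One of them is zero, and nine have exactly one zero entry, so that $54$ have no zero entry.
For each of these, the three linear forms $\Tr_{16}(a_jw_j)$ are independent on the space $\sum w_j=0$.
Indeed, a relation would force the three $a_j$ to be equal, and their sum would not be zero.
Hence the conditions $q(x_j)=1$ leave $2^8/2^3=32$ choices of the $w_j$.
We obtain $10\cdot54\cdot32\cdot2^3=138240$ vectors.

In each of the other $15$ cosets of $\Lambda$ in $P_0$, a vector of square norm $6$ has type $(2,1,1,1,1)$ up to order.
By Lemma~\ref{lem:equidistribution}, the coset contains $5\cdot128\cdot16^4/512=81920$ of them.
Therefore
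$$
\tau_{40}\ge15360+138240+15\cdot81920=1382400.
$$

Next we count the vectors of square norm $5$ in $P_\mu$, where $\mu\ne0$.
For $11$ values of $\lambda$, no $b_j(\lambda,\mu)$ is zero, and the coset contains $16^5/512=2048$ vectors of type $(1,1,1,1,1)$.
For the other five values, it contains $4\cdot128\cdot16^3/512=4096$ vectors of type $(2,1,1,1,0)$ up to order.
The total is $43008$.
Since $X_{41}$ has two layers adjacent to $P_0\times\{0\}$, we obtain
$$
\tau_{41}\ge1382400+2\cdot43008=1468416.
$$

\subsection{Dimensions $38$ and $39$}

\begin{lemma}\label{lem:counts}
The following statements hold.
\begin{itemize}
\item[{\rm (1)}] The lattice $N$ has $32192$ vectors of square norm $4$.
\item[{\rm (2)}] For $\theta\ne0$, each coset of $M$ in $c_\theta+N$ has $8192$ vectors of square norm $5$.
\item[{\rm (3)}] The lattice $M$ has $130048$ vectors of square norm $6$.
\end{itemize}
\end{lemma}

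\begin{proof}
(1) There are $64$ vectors with a single coordinate $\pm2$, and $16$ vectors supported on each of the $1240$ affine planes of $F$.
Each of the six hyperplanes $A$ with $h\in W\setminus\{0\}$ has $2^{11}$ balanced subsets $S$, which give the vectors $\tfrac12\one_A-\one_S$.
The sum is $64+19840+12288$.

(2) The coset consists of the vectors of $\Omega$ with $h\in\varphi(\theta)$, with $d=\varphi'(\theta^6)$,
with a prescribed even value of $p\bmod4$, and with a value of $u$ prescribed by $h$.
We have $\Tr(hd)=1$.
A vector of square norm $5$ has the form $\tfrac12\one_A-\one_S\pm\one_{\{\xi\}}$, where $S\subset A$ and $\xi\notin A$.
There are eight choices of $A$ and $16$ choices of $\xi$.
The set $S$ must have odd cardinality, $\sigma_1(S)=d+\xi$, and a prescribed value of $\sigma_3$.
Since $\Tr(h(d+\xi))=e$, Lemma~\ref{lem:hyperplane}(2) gives $64$ sets $S$.
The sign is then determined by $p\bmod4$.

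(3) An integer vector of square norm $6$ in $M$ is supported on a set $S$ with $|S|=6$ and $\sigma_1(S)=\sigma_3(S)=0$.
These sets are the words of weight $6$ in the extended double-error-correcting BCH code of length $32$,
and their number is $992$ (this follows from the weights of the dual code, given in \cite[Chapter 15]{MS}).
Each of them carries $32$ vectors with $p\equiv0\bmod4$.

Now let $A$ be one of the six hyperplanes with $h\in W\setminus\{0\}$.
For the vectors $\tfrac12\one_A-\one_S\pm\one_{\{\xi\}}\pm\one_{\{\eta\}}$ with $\xi,\eta\notin A$,
there are $120$ pairs $\{\xi,\eta\}$, then $64$ sets $S$ by Lemma~\ref{lem:hyperplane}(2), and then two choices of the signs.
The remaining vectors have one coordinate $\pm\tfrac32$.
They arise from the $64$ vectors $\tfrac12\one_A-\one_S$, with $S$ balanced and $\sigma_3(S)=\psi(h)$,
by changing one of the $16$ coordinates $\pm\tfrac12$ to $\mp\tfrac32$.
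Every vector obtained in this way lies in $M$, because $|S|\equiv2\bmod4$ by Lemma~\ref{lem:hyperplane}(1).
The total is
$$
992\cdot32+6\,(120\cdot64\cdot2+64\cdot16)=130048. \qedhere
$$
\end{proof}

In~\eqref{eq:stack}, we take $r_0=0$ and $\iota(0)=M$, so that $0\in X$.
Then $X$ contains the following points of square norm $6$:
\begin{itemize}
\item $130048$ points over $0\in Y$,
\item $8192$ points over each root in $Y$,
\item the vectors of square norm $4$ in $\iota(r)$, over each $r\in R'$ with $|r|^2=4$, and
\item one point over each $r\in R''$ with $|r|^2=12$.
\end{itemize}

Suppose that $R=D_7$.
It has $84$ roots, while $R'$ and $R''$ have $126$ and $56$ minimal vectors, respectively.
We have $2R'\subset R''$.
If two minimal vectors $r$ and $r'$ of $R'$ are congruent modulo $R''$, then $r\pm r'\in R''$,
and $|r+r'|^2+|r-r'|^2=16$ implies $r'=\pm r$.
Hence each of the $63$ nonzero classes of $N/M$ occurs exactly twice as $\iota(r)$.
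We obtain
$$
\tau_{39}\ge130048+84\cdot8192+2\cdot32192+56=882616.
$$

Suppose that $R=E_6$.
Its $72$ roots lie in the eight nonzero cosets of $R'$.
We omit a nonzero coset that contains at most nine roots, so that $Y$ contains at least $63$.
Each of $R'$ and $R''$ has $54$ minimal vectors.
The average of the third contribution over all injections $\iota$ with $\iota(0)=M$ is $54\cdot32192/63>27593$.
For a suitable $\iota$, we therefore obtain
$$
\tau_{38}\ge130048+63\cdot8192+27594+54=673792.
$$
This finishes the proof of Theorem~\ref{thm:kissing}. \qed

\section{Remarks}\label{sec:remarks}

\begin{remark}
If the condition $\sum z(x_j)\in\F_4$ in the definition of $\Lambda$ is replaced by $\sum z(x_j)=0$,
then the $z(x_j)$ form a word of a Reed--Solomon code of minimal distance $3$, and Corollary~\ref{cor:Lambda} is immediate.
The resulting packing has only one quarter of the density of $X_{40}$.
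Lemma~\ref{lem:twoblocks} recovers the factor $4$.
It allows words of weight $2$, but prevents both of their components from being roots.
\end{remark}

\begin{remark}
The set $X_{40}$ is not a lattice.
Indeed, for $\lambda\ne0$, the vector $2t_{(\lambda,0)}\in E^5$ has $s_3=5\lambda=\lambda\ne0$, whereas $X_{40}\cap E^5=\Lambda$.
We do not know whether the densities in Table~\ref{table:main} can be attained by lattices,
and we make no claim that they are optimal.
\end{remark}

\begin{remark}
Our layers do not give a record in dimension $42$.
Copies of the sets $P_\mu$ placed over a hexagonal lattice of minimal distance $1$ would have center density
$\sqrt3\,\delta(X_{40})=89.99\ldots$, which is less than the value $106.65\ldots$ obtained in~\cite{DSW}.
\end{remark}

\end{document}
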